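\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bu}{\mathbf u}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Memristor drift-diffusion model in three dimensions]{Time-uniform bounds and finite-time blow-up for a three-species drift-diffusion model for memristors in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The drift-diffusion equations for electrons, holes, and oxygen vacancies are studied in three-dimensional domains in which the Poisson equation has $W^{1,r}$ regularity for some $r>3$. Global existence, uniqueness, and time-uniform upper bounds are proved for any applied bias and any bounded electron and hole data, provided that the initial vacancy density is small in $L^{3/2}$. This result is sharp. A domain of this class, smooth except at one point, is constructed in which the vacancy density blows up in finite time. The blow-up occurs for every Debye length, doping profile, and boundary datum, and it is triggered by perturbations that are arbitrarily small in $L^s$ for every $s<3/2$.
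\end{abstract}

\maketitle

\section{Introduction}

The conductance of a memristor records the history of the applied voltage, which makes the device a candidate for an artificial synapse. In oxide-based memristors, this record is stored in the distribution of oxygen vacancies, which move in the electric field but cannot pass through the contacts. J\"ungel and Nguyen \cite{JN26} proved that the corresponding drift-diffusion system is globally well posed in two space dimensions and obtained time-uniform bounds. They left the three-dimensional case open. We extend their well-posedness result and their upper bounds to three dimensions under a critical condition on the vacancies alone, and we show that these results are false without such a condition.

\subsection{Model equations}

The densities $n,p,D$ of electrons, holes, and vacancies and the electric potential $V$ satisfy, in $\Omega\subset\R^3$,
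\begin{equation}\label{1.eq}
\begin{aligned}
 \pa_tn&=\diver(\na n-n\na V)-R(n,p), & \pa_tD&=\diver(\na D+D\na V),\\
 \pa_tp&=\diver(\na p+p\na V)-R(n,p), & \lambda^2\Delta V&=n-p-D+A(x).
\end{aligned}
\end{equation}
We prescribe initial data $(n_I,p_I,D_I)$ and split $\pa\Omega$ into the contact $\Gamma_D$ and the insulating part $\Gamma_N$:
\begin{equation}\label{1.bc}
\begin{gathered}
 (n,p,V)=(\bar n,\bar p,\bar V)\ \mbox{on }\Gamma_D,\qquad
 \na n\cdot\nu=\na p\cdot\nu=\na V\cdot\nu=0\ \mbox{on }\Gamma_N,\\
 (\na D+D\na V)\cdot\nu=0\ \mbox{on }\pa\Omega.
\end{gathered}
\end{equation}

\subsection{State of the art}

For $R=0$, global solutions of low regularity exist in three dimensions \cite{JJZ23}. The boundedness results of \cite{JJZ23,JN26} are two-dimensional. The closing remark of \cite{JN26} explains that the two-dimensional theory extends to three dimensions if the Poisson equation has $W^{1,r}$ regularity with $r>3$, as in \cite{DKR15}, and if the three densities are bounded in $L^\infty(0,T;L^s(\Omega))$ for some $s>3/2$. The latter bound is posed there as an open problem. For sufficiently degenerate diffusion and for Fermi--Dirac statistics, the elliptic regularity does suffice for boundedness \cite{HJP25,JuVe24}; see the review \cite{Jue26}.

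The same difficulty is known for the Nernst--Planck equations. Their two-dimensional theory includes blocked ions \cite{BHN94}. In three dimensions, two species are globally regular if both satisfy Dirichlet conditions \cite{CIL21}, or if the potential satisfies a Robin condition \cite{Lee21}. Blocked ions combined with a Dirichlet condition for the potential are singled out as an open case in \cite{Lee21}.

\subsection{Key ideas}

First, the monotonicity of the bipolar drift terms, familiar from \cite{GaGr86,CIL21}, can still be used for the pair $(n,p)$. The vacancies then act as a potential of critical strength. This gives time-uniform bounds without the free energy, and hence without any restriction on the bias.

Second, the blow-up is produced by the vacancies alone, although they repel each other. In a domain made of chambers and narrow junctions, the equations reduce to a network with Scharfetter--Gummel currents \cite{ScGu69}. Reductions of this kind are classical for dumbbell domains \cite{HaVe84}. We design a cell that stores charge, raises its voltage, charges a smaller copy of itself, and then switches this copy on. The idea of obtaining blow-up from a self-replicating circuit is due to Tao \cite{Tao16}, who used it for an averaged Navier--Stokes equation. Here the equations are not modified, and the circuit is encoded in the geometry.

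Third, the domain has to remain admissible. A voltage gain is obtained from a cycle in each cell, which would destroy the Lipschitz property at the point where the cells accumulate. We close the cycles by thin films. Contacts placed between consecutive cells decouple the cells electrostatically, absorb the electrons and holes, and yield the $W^{1,r}$ regularity.

\subsection{Main results}

The subscript $D$ in $H_D^1$ and $W^{1,r}_D$ indicates functions vanishing on $\Gamma_D$, and $\|\cdot\|_q$ is the $L^q$ norm. Our assumptions include the three-dimensional version of those in \cite{JN26}.
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^3$ is a bounded domain, and $\Gamma_D$ is closed with positive measure. The pair is regular in the sense of Gr\"oger \cite{Gro89}: near each boundary point, a bi-Lipschitz chart maps $\Omega$ to a half ball and $\Gamma_D$ to none, half, or all of its flat face. For some $r\in(3,6]$, the operator $-\Delta:W_D^{1,r}(\Omega)\to W_D^{-1,r}(\Omega)$ is an isomorphism.
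\item[(A2)] Data: $\lambda>0$ and $A\in L^\infty(\Omega)$.
\item[(A3)] Recombination: $R=R_0(n,p)(np-1)$ with $R_0$ positive, bounded, and locally Lipschitz.
\item[(A4)] Initial data: $n_I,p_I,D_I\in L^\infty(\Omega)$ are nonnegative.
\item[(A5)] Boundary data: $\bar n,\bar p,\bar V\in W^{1,\infty}(0,\infty;W^{1,r}(\Omega))$ and $\bar n,\bar p\ge0$. Moreover, $\bar V$ is harmonic with $\na\bar V\cdot\nu=0$ on $\Gamma_N$.
\end{itemize}
Weak solutions are understood as in \cite{JN26}. The densities are nonnegative and belong to $L^2(0,T;H^1(\Omega))$, and their time derivatives belong to the corresponding dual spaces. In particular, they are continuous in $L^2(\Omega)$.

\begin{theorem}[Global existence and time-uniform bounds]\label{thm.bd}
Let (A1)--(A5) hold. Problem \eqref{1.eq}--\eqref{1.bc} has a unique weak solution on a maximal interval $[0,T^*)$. There is $\eps_0>0$, depending only on the domain, such that $T^*=\infty$ and
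\[
 \sup_{t>0}\big(\|(n,p,D)(t)\|_\infty+\|V(t)\|_{W^{1,r}(\Omega)}\big)<\infty
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\sup_{t<T^*}\|(D(t)-K)_+\|_{L^{3/2,\infty}(\Omega)}\le\eps_0\lambda^2$ for some $K\ge0$;
\item[(ii)] $\|D_I\|_{3/2}\le\eps_0\lambda^2/2$ and $\|D_I\|_1\le m_0$, where $m_0>0$ depends only on the data other than $D_I$.
\end{itemize}
\end{theorem}

Criterion (i) holds whenever $D$ is bounded in $L^s(\Omega)$ for some $s>3/2$, and it involves neither $n$ nor $p$. In contrast to the time-uniform bounds of \cite{JN26}, the boundary data need not approach thermal equilibrium.

\begin{theorem}[Finite-time blow-up]\label{thm.bu}
There exist $r>3$, $\ell\in(0,1)$, a pair $(\Omega,\Gamma_D)$ satisfying (A1), and functions $0\le D^{(k)}\le C\ell^{-2k}$ supported in $\{|x|\le C\ell^k\}$ with the following properties. Away from the point $0\in\pa\Omega$, the boundary is smooth and $\Gamma_D$ is bounded by smooth curves. Let (A2), (A3), (A5) hold and let $K>0$. If $k$ is sufficiently large, then for all initial data satisfying (A4) and
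\[
 n_I\le K,\qquad p_I\le K,\qquad |D_I-\lambda^2D^{(k)}|\le K,
\]
we have $T^*\le C\ell^{2k}$ and
\[
 \lim_{t\to T^*}\|D(t)\|_{3/2}=\infty,\qquad
 \sup_{x\in\Omega,\ t<T^*}|x|^2(n+p+D)<\infty .
\]
\end{theorem}

Thus, under (A1)--(A5), the bound asked for in \cite{JN26} is false, and the existence and boundedness theorems of that paper do not hold in three dimensions. This is so even for strictly positive initial data and boundary data in thermal equilibrium. Theorem \ref{thm.bu} also shows that Theorem \ref{thm.bd} is sharp. Since $\|D^{(k)}\|_s\to0$ for $s<3/2$, the exponent in (ii) cannot be lowered. Since the singular solutions are bounded in $L^{3/2,\infty}(\Omega)$, smallness in (i) cannot be replaced by boundedness. The geometries that are not covered are discussed in Remark \ref{rem.open}.

Section \ref{sec.aux} contains auxiliary results, and Theorem \ref{thm.bd} is proved in Section \ref{sec.bd}. We analyze the network in Section \ref{sec.net}, build the domain in Section \ref{sec.dom}, and derive the network from the equations in Section \ref{sec.red}. Section \ref{sec.bu} completes the proof of Theorem \ref{thm.bu}.

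\section{Auxiliary results}\label{sec.aux}

Dividing the densities and $A$ by $\lambda^2$, we may assume that $\lambda=1$. We only use that $R$ is locally Lipschitz, that $R\ge-R_*$ for some $R_*>0$, and that $R\le0$ if $np=0$. Terms of the form $\diver\Psi$ are understood weakly, with the natural boundary condition off the Dirichlet part.

\begin{lemma}[$L^\infty$ estimate]\label{lem.sup}
Let $r>3$, $\beta\in\{0,1\}$, and let $Q\subset\R^3$ have finite measure. Suppose that $\|\varphi\|_6^2\le S\int_Q(|\na\varphi|^2+\beta\varphi^2)$ for all $\varphi$ vanishing on a given, possibly empty, Dirichlet part of $\pa Q$. Let $a(x)$ lie between two positive constants, and let
\[
 a\pa_tw-\diver(a\na w)+\beta w\le f+\diver\Psi\quad\mbox{in }Q\times(0,T),
\]
with $w\le k_0$ initially and on the Dirichlet part, where $k_0\ge0$. Then
\[
 w\le k_0+C\min\{1,T\}^\theta\sup_t(\|f\|_r+\|\Psi\|_r).
\]
Here $\theta>0$ depends only on $r$, and $C$ depends only on $r$, $S$, and bounds for $|Q|$, $a$, $1/a$. The stationary problem satisfies the same estimate without the factor involving $T$.
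\end{lemma}

\begin{proof}
Let $L$ denote the supremum on the right. For $k\ge k_0$, set $\alpha(k)=\sup_t|\{w(t)>k\}|$ and $y=\int a(w-k)_+^2$. Testing with $(w-k)_+$ and using the H\"older and Sobolev inequalities gives $y'+c\alpha(k)^{-2/3}y\le CL^2\alpha(k)^{1-2/r}$. Hence, for $k'>k$,
\[
 (k'-k)^2\alpha(k')\le CL^2\alpha(k)^{1-2/r}\min\{T,\alpha(k)^{2/3}\}
 \le CL^2\min\{1,T\}^{2\theta}\alpha(k)^\sigma,
\]
where $\sigma=5/3-2/r-4\theta/3>1$ for small $\theta$. The usual iteration over the levels $k$ \cite{Sta65} concludes the proof. The stationary case is the same.
\end{proof}

The lemma can be localized. If $w$ solves the equation and $\zeta$ is a cutoff with $\na\zeta\cdot\nu=0$, then $\zeta w$ solves it with the right-hand side
\begin{equation}\label{2.loc}
 \zeta f-\Psi\cdot\na\zeta+w\big(a\pa_t\zeta+\diver(a\na\zeta)\big)+\diver(\zeta\Psi-2aw\na\zeta).
\end{equation}
Adding $\zeta w$ to both sides, we can always take $\beta=1$.

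The next result is the local form, for a smooth boundary, of the regularity theorem in \cite[Theorem 4.8]{DKR15}; see also \cite{Sha68}.

\begin{lemma}[Local elliptic regularity]\label{lem.reg}
Let $O'\Subset O\Subset\R^3$ be open. Suppose that, near $\overline O$, the boundary $\pa\Omega$ is smooth and $\Gamma_D$ is bounded by smooth curves. For $r>3$ sufficiently close to $3$, bounded weak solutions of $-\Delta W=f+\diver\Psi$ vanishing on $\Gamma_D$ satisfy
\[
 \|\na W\|_{L^r(\Omega\cap O')}\le C\big(\|W\|_{L^\infty(\Omega\cap O)}+\|(f,\Psi)\|_{L^r(\Omega\cap O)}\big).
\]
\end{lemma}

\begin{lemma}[Local existence]\label{lem.loc}
Under (A1)--(A5), there is a unique maximal weak solution, and it is bounded on compact subintervals of $[0,T^*)$. If $n,p,D\in L^\infty(0,T^*;L^2(\Omega))$, then $T^*=\infty$ and the densities are bounded on $\Omega\times(0,\infty)$.
\end{lemma}

\begin{proof}
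By (A1), $\|\na V\|_r\le C(1+\|n-p-D\|_2)$. We treat the drift terms and $R(n_+,p_+)$ as sources for the heat equation. By Lemma \ref{lem.sup}, this defines a contraction on a ball of $L^\infty(\Omega\times(0,T))^3$, where $T$ depends only on the size of the data. The inequality
\begin{equation}\label{2.sub}
 \|\varphi b\|_2\le\delta\|\varphi\|_{H^1}+C(\delta,\|b\|_r)\|\varphi\|_2
\end{equation}
gives the comparison principle for linear equations with drift in $L^\infty(0,T;L^r)$. It also gives nonnegativity, by testing with the negative parts.

Given any weak solution, let $\hat n,\hat p$ solve the linear equations obtained by replacing $-R$ with $R_*$, with constant initial and boundary value $c_*=\sup\{n_I,p_I,\bar n,\bar p\}$. Then $n\le\hat n$ and $p\le\hat p$. The contraction argument, applied to the linear equations, shows that $\hat n,\hat p,D$ are bounded. Uniqueness follows.

Finally, assume the $L^2$ bound. Choose $s\in(3,r)$ and set $1/q=1/s-1/r$. Lemma \ref{lem.sup}, with exponent $s$ and $\beta=1$, gives
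$\sup n\le C+C\sup_t\|n\|_q\le C+C(\sup n)^{1-2/q}$
on each interval $(0,T)$, with $C$ independent of $T<T^*$. The same holds for $p$ and $D$.
\end{proof}

\section{Time-uniform bounds}\label{sec.bd}

We prove Theorem \ref{thm.bd}. Assume the bound in (i) on some interval, and set $D_1=(D-K)_+$.

{\em Step 1: Electrons and holes.} Let $w=(n-c_*)_+$, $z=(p-c_*)_+$, and $h(s)=\frac12(s^2-c_*^2)_+$ for $s\ge0$. We test with $w$ and $z$. Since $h(n)-h(p)$ vanishes on $\Gamma_D$, the drift terms add up to
\begin{align*}
 \int\na V\cdot\na(h(n)-h(p))&=-\int(n-p-D+A)(h(n)-h(p))\\
 &\le\int D_1h(n)+\frac14(K+\|A\|_\infty)^2\int(n+p).
\end{align*}
Here we used that $h(n)-h(p)$ has the sign of $n-p$ and modulus at most $(n+p)|n-p|$. Moreover, $h(n)\le w^2+c_*^2$. The H\"older inequality in Lorentz spaces and the embedding $H^1\subset L^{6,2}$ give $\int D_1w^2\le C\eps_0\|\na w\|_2^2$. For small $\eps_0$, we obtain
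\[
 \frac{d}{dt}\int(w^2+z^2)+\int(|\na w|^2+|\na z|^2)\le C(1+\|w\|_1+\|z\|_1).
\]
By the Poincar\'e inequality, $n$ and $p$ are bounded in $L^2(\Omega)$, uniformly in time and independently of $D_I$.

{\em Step 2: Vacancies.} The operator $\na(-\Delta)^{-1}$ maps $L^{6/5}$ to $L^2$ and $L^{3r/(3+r)}$ to $L^r$. By real interpolation, it maps $L^{3/2,\infty}$ to $L^{3,\infty}$. Thus $\na V=b_1+b_2$ with $\|b_1\|_{L^{3,\infty}}\le C\eps_0$ and $\|b_2\|_r\le C$. Let $q\in\{3/2,2\}$ and $\varphi=D^{q/2}$. Testing with $(D+\delta)^{q-1}$ and letting $\delta\to0$ yields
\[
 \frac{d}{dt}\|\varphi\|_2^2+\frac{4(q-1)}q\|\na\varphi\|_2^2\le2(q-1)\|\varphi\na V\|_2\|\na\varphi\|_2 .
\]
We use $\|\varphi b_1\|_2\le C\eps_0\|\varphi\|_{H^1}$, inequality \eqref{2.sub} for $b_2$, and $\|\varphi\|_2^2\le\delta\|\na\varphi\|_2^2+C(\delta)\|D\|_1^q$. Since the vacancy mass is conserved, for small $\eps_0$,
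\[
 \frac{d}{dt}\|D\|_q^q+\|D\|_q^q\le C^q\|D_I\|_1^q,\quad\mbox{and so}\quad
 \|D(t)\|_q\le\max\{\|D_I\|_q,C\|D_I\|_1\}.
\]
The choice $q=2$ and Lemma \ref{lem.loc} prove the theorem in case (i). In case (ii), take $K=0$, $q=3/2$, and $m_0=\eps_0/(2C)$. Then $\|D(t)\|_{3/2}$ never reaches $\eps_0$, so that (i) holds. \qed

\section{Blow-up in a network}\label{sec.net}

\subsection{The network}

Consider a graph with conductances $g_{ij}$ and node volumes $w_i$. Each node is either {\em grounded}, in which case $V_i=0$, or {\em floating}. With $u_i=D_ie^{V_i}$, the network equations are
\begin{gather}
 \sum_jg_{ij}(V_i-V_j)=w_iD_i\quad\mbox{at floating nodes},\label{4.V}\\
 w_i\dot D_i=-\sum_jk_{ij}(u_i-u_j),\qquad
 k_{ij}=g_{ij}\Big(\int_0^1e^{V_i+s(V_j-V_i)}ds\Big)^{-1}.\label{4.D}
\end{gather}

Let $\eta>0$ be small, and set
\[
 N=(\log\eta)^2,\qquad\ell=\eta^3,\qquad g=\eta^{100}.
\]
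A cell has the floating nodes $G,S,X,Y,F$ and the grounded nodes $B,E,Z$. Superscripts $-$ and $+$ refer to the previous and the next cell. The edges and conductances are
\[
\begin{array}{ccccccccc}
 Z^-G&GS&SB&SX&SF&XE&XY&YF&FZ\\\hline
 \eta^{10}&0.8\eta^{11}&0.2\eta^{11}&g&g&1&\eta&0.9\eta^2&0.1\eta^2
\end{array}
\]
In cell $j$, conductances are multiplied by $\ell^j$ and volumes by $\ell^{3j}$. In the {\em units of cell $j$}, lengths, times, densities, masses, and currents are measured in $\ell^j$, $\ell^{2j}$, $\ell^{-2j}$, $\ell^j$, and $\ell^{-j}$. Both \eqref{4.V}--\eqref{4.D} and the drift-diffusion terms in \eqref{1.eq} are invariant under this scaling. Each cell is described in its own units unless stated otherwise.

We use the variables $v_i=V_i/N$, $\rho_i=D_i/N$, $m_i=w_i\rho_i$, and $z_i=m_i/C_i$, where
\[
\begin{array}{c|cccccc}
 i&G&S&X&Y&F&B\\\hline
 w_i&\eta^{16}&g\eta^{16}&\eta^{-1}&1&\eta^{25}&e^{-N}\\
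 C_i&\eta^{10}&\eta^{11}&1&\eta&\eta^2&\\
 \rho_i/z_i&\eta^{-6}&\eta^{-5}/g&\eta&\eta&\eta^{-23}&
\end{array}
\]
By \eqref{4.V}, the potentials are nonnegative and, up to errors $O(\eta\max z_i)$,
\begin{equation}\label{4.v}
 v_G=z_G,\quad v_S=0.8z_G+z_S,\quad v_X=z_X,\quad v_Y=z_X+z_Y,\quad v_F=0.9v_Y+z_F.
\end{equation}

The volumes of $E$ and $Z$ will be very small. In the {\em reduced network}, we keep \eqref{4.V}, but we remove these two nodes from \eqref{4.D}. The edge $XE$ then carries no current, and $F^-$ is joined to $G$ with the coefficient $(1/k_{F^-Z^-}+1/k_{Z^-G})^{-1}$. For bounded $v$, the current of $m$ from $i$ to $j$ is
\begin{equation}\label{4.J}
 J_{ij}=\omega_{ij}g_{ij}\big(\rho_ie^{-N(v_j-v_i)_+}-\rho_je^{-N(v_i-v_j)_+}\big),\qquad1\le\omega_{ij}\le CN .
\end{equation}
For the edge $F^-G$, this holds in the units of the cell of $G$, with $g_{ij}=\eta^{10}$ and $\frac12\le\omega_{ij}\le CN\eta^{-11}$.

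The cell works as follows. The node $B$ is a battery: since $\rho_B=e^Nm_B$, it releases its charge when $v_S<1$. While $F^-$ feeds the gate $G$, we have $v_S>1$, and the charge passing through $G$ and $S$ is trapped in $B$. When $F^-$ runs empty, the gate potential drops, and $B$ charges first $F$ and $Y$, then $X$. By \eqref{4.v}, charging $X$ lifts $v_F$ well above $1$, as in a voltage doubler. Now $F$ feeds the next gate.

Fix integers $j_0<k_0$. Set $t_j=0$ for $j\le k_0$ and $s_{k_0}=0$. Recursively, let $t_{k+1}$ be the first time $t\ge s_k$ with $z_{F_k}\le\eta^{11}$, and let $s_{k+1}=t_{k+1}+\eta^4\ell^{2(k+1)}$. For $k>k_0$, we call $[t_{k-1},t_k)$ {\em stage $k$}, and during this stage we set
\[
 M_j(t)=(2\ell^2)^{(j-k)_+}.
\]
The {\em starting state} has $(z_X,z_Y,z_F)=(1,0.9,0.1)$ in cell $k_0$, and all other densities of the reduced network vanish.

\begin{proposition}[Cascade]\label{prop.net}
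The following holds for all sufficiently small $\eta$. Let $D_i\ge0$ be Lipschitz functions on $[0,T]$, attached to the cells $j>j_0$ and bounded in a common unit. Assume that, in cell $j$, they solve the reduced equations \eqref{4.D} up to errors $e^{-N}M_j(t)$ and differ initially from the starting state by at most $e^{-N}M_j(0)$. Assume also that $0\le D_F\le e^{-N}$ and $0\le V_F\le1$ in cell $j_0$. Then
\[
 T<2\ell^{2k_0},\qquad u_i\le e^{3N}M_j(t)\ \mbox{ in cell }j,\qquad z_{X_k}\ge0.97\ \mbox{ on }[s_k,T]\mbox{ for }k\ge k_0.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop.net}}

We write $a\lesssim b$ for $a\le CN^Cb$, and we call terms $O(e^{-cN})$ {\em negligible}. They are smaller than every power of $\eta$. Let $\mathcal B_j=\{X_{j-1},Y_{j-1},F_{j-1},G_j,S_j,B_j\}$. These blocks are joined to each other only by the weak edges $SX$ and $SF$. Set
\[
 P_1=\eta^{-8},\qquad P_2=\eta^{70},\qquad P_3=\eta^{150},\qquad P_i=100\cdot2^iP_3\quad(i\ge4).
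\]
We assume the following bounds on an initial subinterval and improve them strictly:
\begin{itemize}
\item[(H1)] $z_i\le3$ and $m_B\le\eta^{-3/2}$ in every cell;
\item[(H2)] stage $k$ lasts at most $\ell^{2(k-1)}$;
\item[(H3)] during stage $k$, $\rho\le P_i$ on $\mathcal B_{k+i}$ for $i\ge1$, in the units of cell $k$.
\end{itemize}
Since the densities are bounded and $P_i\to\infty$, only finitely many constraints matter, and a continuity argument applies. At the start of stage $k$, the preceding stage or the initial condition gives
\begin{equation}\label{4.start}
 \rho\le\ell^2P_{i+1}\quad\mbox{on }\mathcal B_{k+i},\ i\ge1,
\end{equation}
and $m_S+m_B\le g$ in cell $k$. By (H2), at most two units of time pass in cell $j$ after $t_j$.

By \eqref{4.J} and (H1), a current from a node $i\ne B$ to a node $j$ with $v_j\ge v_i+0.001$ is negligible. Moreover,
\begin{equation}\label{4.easy}
 J_{GS}\lesssim\eta^5,\quad|J_{XY}|\lesssim\eta^2,\quad J_{YF}\lesssim\eta^3,\quad J_{XS},J_{FS}\lesssim g\eta^{-23}.
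\end{equation}
In particular, $z_X$ and $z_Y$ decrease at a rate $\lesssim\eta$.

We prove the following statements inductively, together with the upper bounds of Step 2:
\begin{itemize}
\item[(I$_k$)] in cell $k$, $z_X,z_Y,z_F\lesssim\eta$ during stage $k$, and $m_B(t_k)\ge0.04/\eta$;
\item[(II$_k$)] in cell $k$, $z_F(s_k)\ge0.05$, and $z_X\ge0.97$, $z_Y\ge0.79$ for $t\ge s_k$.
\end{itemize}
Statement (II$_{k_0}$) follows from the initial condition and \eqref{4.easy}.

{\em Step 1: The switch.} We claim that, in every cell,
\begin{equation}\label{4.S}
 z_S\le(1.01-0.8z_G)_++g\eta^{-25}.
\end{equation}
Where this fails, $\rho_S\ge\eta^{-30}$ and $v_S\ge1.005$, so the inflow from $B$ is negligible. Then
\[
 \dot z_S\le-0.2\rho_S+CN\eta^{-6},\qquad\dot z_G\le CN(\eta\rho_S+\eta^{-28}).
\]
Thus $z_S-(1.01-0.8z_G)_+$ decreases there, which proves the claim.

Consequently, $v_S\le\max\{1.01,0.8z_G\}+O(\eta)$, and $\rho_S\le\eta^{-30}$ if $0.8z_G\ge1.01$. We deduce that
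\begin{align}
 J_{Si}&\lesssim g\eta^{-30}&&\mbox{if }i\in\{X,F\}\mbox{ and either }v_i\ge1.02\mbox{ or }z_G\ge1.3,\label{4.off}\\
 J_{GS}&\ge0.8\eta^5&&\mbox{if }z_G\ge1.1.\label{4.gate}
\end{align}

{\em Step 2: Upper bounds.} Consider cell $j$ for $t\ge t_j$. It starts from (I$_j$) or from the initial condition. If $z_X\ge1.03$, then $\dot z_X\lesssim\eta^2$ by \eqref{4.easy} and \eqref{4.off}. Hence $z_X\le1.04$.

Let $\eta\mu$ be the mass of $\{Y,F,G^+,S^+,B^+\}$. By (H1), $\mu=z_Y+O(\eta^{1/2})$. If $\mu\ge1.14$, then $v_F\ge1.02$, and so $\dot\mu\lesssim\eta$. Hence $z_Y\le1.15$.

If $z_F\ge0.23$, then $v_F\ge v_Y+0.005$. The outflow from $F$ to $Y$ is then at least $0.2\eta^{-21}$, while the inflows from $S$ and $G^+$ are $\lesssim\eta^{-10}$. Hence $z_F\le0.23$ and $v_F\le2.21$.

If $z_{G^+}\ge2.3$, the inflow to $G^+$ from $F$ is negligible and \eqref{4.gate} applies. Hence $z_{G^+}\le2.3$. The same argument applies to the gate of cell $j_0+1$.

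Finally, $m_S+m_B$ grows at a rate $\lesssim\eta^5$, for at most $2\eta^{-6}$ units of time after $t_{j-1}$. Hence $m_B\lesssim\eta^{-1}$. Together with \eqref{4.S}, (I$_k$), and (H3), these bounds improve (H1).

{\em Step 3: Charging. (II$_{k-1}$) implies (I$_k$).} We use the units of cell $k$. For $t\ge s_{k-1}$, we have $v_{F^-}\ge1.5$, and the inflow to $F^-$ from its own cell is $\lesssim\eta^6$. The current from $G$ to $F^-$ is negligible when $z_G\le1.4$. By \eqref{4.gate},
\begin{equation}\label{4.Phi}
 \Phi:=\eta^{-1}z_{F^-}+\eta^{10}\max\{z_G,1.1\}\quad\mbox{satisfies}\quad
 \dot\Phi\le CN\eta^6-0.8\eta^51_{\{z_G>1.1\}}.
\end{equation}
On $[s_{k-1},t_k]$, we have $z_{F^-}\ge\eta^{11}$, that is, $\rho_{F^-}\ge\eta^{-6}$. Thus $J_{F^-G}\ge\eta^4/3$ whenever $z_G\le1.4$, and this dominates $J_{GS}$. It follows that $z_G\ge1.4$ on $[s_{k-1}+1,t_k]$. Since $\Phi(s_{k-1})\le0.24/\eta$ and $s_{k-1}-t_{k-1}\le\eta^{-2}$, stage $k$ lasts less than $\eta^{-6}/2$. This improves (H2).

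Up to time $s_{k-1}+1$, the mass entering $S$ from $G$ is $\lesssim\eta^5\eta^{-2}$. Afterwards \eqref{4.off} applies. Therefore, over any subinterval of stage $k$, the mass passing from $S$ to $X$ and $F$ is $\lesssim\eta^3$. By \eqref{4.start} and (H3), the total mass of $\mathcal B_{k+1}$ remains $\lesssim\eta^3$. This gives $z_X,z_Y,z_F\lesssim\eta$.

Consider the last time in $[s_{k-1},t_k]$ at which $z_{F^-}=0.05$. From then on, $v_{F^-}\le v_{Y^-}-0.1$, so the current from $F^-$ to $Y^-$ is negligible. The set $\{F^-,G,S,B\}$ has mass at least $0.05/\eta$ at that time, and it loses only $\lesssim\eta^3$ until $t_k$. At time $t_k$, all but $O(\eta^{10})$ of this mass lies in $B$. This proves (I$_k$).

{\em Step 4: Firing. (II$_{k-1}$) and (I$_k$) imply (II$_k$).} We work on $[t_k,s_k]$, which has length $\eta^4$ in the units of cell $k$. Since $\Phi(t_k)\le4\eta^{10}$, inequality \eqref{4.Phi} gives
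\begin{equation}\label{4.open}
 \Phi\lesssim\eta^{10},\qquad|\{t:z_G>1.1\}|\lesssim\eta^5 .
\end{equation}
The net mass passing from $F$ to $G^+$ over any subinterval is $\lesssim\eta^6$, because in the units of cell $k$ the mass of $G^+$ is $O(\eta^{13})$ and $J_{G^+S^+}\lesssim\eta^2$. Step 2 and \eqref{4.easy} then imply that
\begin{equation}\label{4.load}
 \int_{t_k}^tJ_{SF}\le C\eta,\qquad\int_{t_k}^tJ_{SX}\le2 .
\end{equation}
The mass balance of $\{F^-,G,S,B\}$ shows, as in Step 3, that $m_B\ge1$ throughout. We integrate
\[
 \dot m_B=0.2\,\omega_{SB}\,\eta^{11}\big(\rho_S-e^{N(1-v_S)}m_B\big)+O(e^{-N})
\]
and use (H1). This shows that the set of times with $v_S<0.99$ has negligible measure.

Suppose that $z_X<0.98$ on the whole interval. Then $J_{SX}\ge g\rho_S-CNg\eta$ whenever $v_S\ge0.99$. If in addition $z_G\le1.1$, then $z_S\ge0.1$, that is, $g\rho_S\ge0.1\eta^{-5}$. By \eqref{4.open}, $\int J_{SX}\ge0.05/\eta$, which contradicts \eqref{4.load}. Hence $z_X$ reaches $0.98$.

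As long as $z_X\le0.01$ and $z_Y\le0.8$, we have $v_F\le0.97$. Then $J_{SF}\ge g\rho_S-CNg\eta^{-23}$ outside a set of negligible measure, and \eqref{4.load} gives $\int g\rho_S\le C\eta$. Consequently $z_X\lesssim\eta$ during this time. Thus $z_Y$ reaches $0.8$ before $z_X$ reaches $0.01$. Since $z_X$ and $z_Y$ decrease at a rate $\lesssim\eta$, their lower bounds in (II$_k$) follow.

While $z_Y$ rises from $0.7$ to $0.8$, the inflow from $X$ contributes only $o(1)$. So there is a time with $z_Y\ge0.7$ and $v_F\ge v_Y-0.001$. At this time, $z_F\ge0.065$ by \eqref{4.v}. Afterwards $v_Y\ge0.69$, so the current from $F$ to $Y$ is negligible whenever $z_F\le0.06$. The other losses of $m_F=\eta^2z_F$ are $\lesssim\eta^6$. Hence $z_F(s_k)\ge0.05$.

{\em Step 5: The dormant cells.} We improve (H3) during stage $k$. By (I$_k$) and (H3), all potentials $V$ in the blocks $\mathcal B_{k+i}$, $i\ge1$, are $o(1)$. In the cells $j\ge k+3$, they are $\lesssim P_3/\eta$, which is $o(g)$.

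Let $1\le i\le3$. We measure time and the coefficients in the units of cell $k+i-1$, and $\rho$ in those of cell $k$. We first show that $\rho_X,\rho_Y\le P_i/10$ on $\mathcal B_{k+i}$. For $i=1$, this follows from (I$_k$). For $i=2,3$, the block has volume at most $2/\eta$, and the stage lasts at most $\eta^{-6i}$. By \eqref{4.start}, the mass of the block is at most
\[
 C\eta^5P_{i+1}+Cg(P_{i-1}+P_{i+1})\eta^{-6i}=o(P_i).
\]
Since $w_X,w_Y\ge1$, the claim follows.

Next, $0.2P_i$, $0.3P_i$, $0.4P_i$, $0.5P_i$ are upper barriers at the nodes $F,G,S,B$ of the block. Indeed, along the chain $Y,F,G,S,B$, each edge is at least four times as strong as the next, and the potentials are $o(1)$. At a first point of contact, the outflow to the preceding node therefore dominates the inflow from the following one. It also dominates the inflows through the weak edges. At $F$, this inflow is $\lesssim\eta^{-5}$ for $i=1$ and $O(gP_{i-1})$ for $i=2,3$, which is $o(\eta^2P_i)$ in each case. At $S$, it is $O(gP_{i+1})=o(\eta^{14}P_i)$.

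For $i\ge4$, we use the units of cell $k$ and the linear network with $V=0$. Define $\psi$ on $S_{k+3}$ and on these blocks by the conditions that $\psi(S_{k+3})=1$ and that the net outflow at every node of $\mathcal B_{k+i}$ equals $g2^i\ell^{i-1}$. This is solved block by block, sending the outflow of all later blocks back through the node $S$.

Every edge entering $\mathcal B_{k+i}$, or contained in it, has conductance at least $g\ell^{i-1}$ and carries a current of at most $7g2^i\ell^{i-1}$. Each node of the block is reached from $S_{k+i-1}$ along at most four edges. The two entering edges are far weaker than the others and together carry at least $6g2^i\ell^{i-1}$. Therefore
\[
 2^i\le\psi\le60\cdot2^i\quad\mbox{on }\mathcal B_{k+i}.
\]
The potentials change the currents by $o(g)\ell^{i-1}2^iP_3$, and the errors in the equations are $O(e^{-N}2^i\ell^{i-1})$. Hence $P_3\psi$ is a strict supersolution. It dominates $\rho$ at $S_{k+3}$, and initially by \eqref{4.start}. So $\rho\le0.6P_i$ on $\mathcal B_{k+i}$.

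This closes the continuity argument. Only finitely many stages occur, by (II$_k$) and the boundedness of the densities, so (H2) gives $T<2\ell^{2k_0}$. The bound on $u_i$ follows from $v_i\le2.4$, (H1), and (H3). \qed

\section{Construction of the domain}\label{sec.dom}

\subsection{Junctions}

A {\em junction} is a smooth domain $H\subset\R^3$ together with a set $\Gamma\subset\pa H$ bounded by smooth curves, of the following form. Outside a ball $\{|y|<L_0\}$, the domain consists of nine disjoint circular cones $K_i$ with apex $0$, indexed by $Z^-,G,S,B,X,Y,F,E,Z$. There, $\Gamma$ consists of one conical band on each grounded cone.

A function with $\na\varphi\in L^2(H)$ has a limit $\varphi_i$ in each cone, defined by $\varphi-\varphi_i\in L^6(K_i\cap H)$. For $\bV\in\R^5$, let $W_\bV$ minimize $\int_H|\na W|^2$ among the functions that vanish on $\Gamma$ and have the limits $V_i$ in the floating cones. For $\bu\in\R^9$, let $\varphi_{\bV,\bu}$ minimize $\int_He^{-W_\bV}|\na\varphi|^2$ among the functions with limits $u_i$. We write the two minima as
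\[
 \bV\cdot\mathsf C\bV,\qquad\bu\cdot\mathsf K(\bV)\bu
\]
with symmetric matrices $\mathsf C$ and $\mathsf K(\bV)$.

Both minimizers obey the maximum principle. By De Giorgi's estimate, they depend continuously on $\bV$ in $L^\infty(H)$. Comparison with $1/|y|$ and Lemma \ref{lem.reg} give, in the cone $K_i$,
\begin{equation}\label{5.decay}
 |W_\bV-V_i|\le C|\bV|/|y|,\qquad\|\na W_\bV\|_{L^r(\varrho<|y|<2\varrho)}\le C|\bV|\varrho^{3/r-2}.
\end{equation}

To keep track of the topology, we call a set of the form $\{y_3^2<\Theta(y_1,y_2)\}$ a {\em pillow} over the planar set $\{\Theta>0\}$.

\begin{lemma}[Realization of the cell]\label{lem.hub}
Let $\delta>0$, and let $\bV$ range over a compact set. There is a junction for which $\mathsf C$ and $\mathsf K(\bV)$ differ by at most $\delta$ from the matrices of the quadratic forms
\[
 \sum g_{ij}(V_i-V_j)^2,\qquad\sum k_{ij}(u_i-u_j)^2,
\]
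summed over the nine edges of a cell. Moreover, $H$ is a pillow over a simply connected domain, and $\Gamma$ is a regular neighborhood of a tree on its upper sheet.
\end{lemma}

\begin{proof}
{\em Step 1: Thin tubes.} Place the nodes on the unit circle of the plane $y_3=0$, in the order $Z^-,G,B,S,X,E,Y,F,Z$. The edges are then chords that do not cross. Let $H_i$ be the part of a narrow cone $K_i$ beyond node $i$, closed off by an inscribed ball centered at the node. On the grounded cones, we put a Dirichlet band along the top. We join the sets $H_i$ by round tubes along the chords. If the tube $ij$ has free length $L_{ij}$, we give it the cross-sectional area $\sigma g_{ij}L_{ij}$.

As $\sigma\to0$, both minima, divided by $\sigma$, converge to the stated forms. For the upper bounds, take functions that are constant on each $H_i$ and depend only on the axial variable in the tubes. For the lower bounds, observe that a minimizer has energy $O(\sigma)$. By the Sobolev inequality in $H_i$ and the scaled trace inequality, its mean over the mouth of a tube differs from its limit in $K_i$ by $O(\sigma^{1/4})$. The Cauchy--Schwarz inequality along the tubes now gives the lower bound for $\mathsf C$. Asymptotic equality in this inequality forces $W_\bV$ to converge in measure, on each rescaled tube, to the affine function joining $V_i$ and $V_j$. Since $W_\bV$ is bounded, the weighted Cauchy--Schwarz inequality gives the coefficient $k_{ij}$ of \eqref{4.D}.

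The argument allows $\bV$ to vary along a convergent sequence, so the convergence is uniform. We fix a small $\sigma$ and dilate the domain by $1/\sigma$, which multiplies both forms by $1/\sigma$.

{\em Step 2: Films and strips.} Inside a fixed ball, enlarge the resulting domain $H$ to smooth pillows $H^m$ over simply connected domains, with $|H^m\setminus H|\to0$. This is done by rounding the edges and spanning the cycle $S,X,Y,F$ with a thin film. Join the four bands by Dirichlet strips that shrink to a fixed tree of curves along the top of the tubes.

Restriction to $H$ shows that the minima cannot decrease in the limit. Conversely, curves have zero capacity in $\R^3$. So the test functions for $\mathsf C$ can be taken Lipschitz and zero near the curves and bands, and they extend to $H^m$ with a vanishing additional energy. Thus $\mathsf C$ converges, and the potentials converge in measure and remain bounded. The same restriction and extension argument then gives the convergence of $\mathsf K$. We take $m$ large.
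\end{proof}

\subsection{The domain}

Fix a junction and volumes $w_E,w_Z\in(0,1)$. Let $a_j=\ell^ja_0$, where $a_0$ is a distant point of the plane $x_3=0$. For each of the eight nodes of a cell, choose a {\em chamber} $Q_i$ of volume $w_i$, which is a pillow over a simply connected domain and agrees with $a_0+K_i$ in $\{|x-a_0|<r_0\}$. The chamber $Q_Z$, called a {\em link}, also ends at $a_1$, where it agrees with $a_1+K_{Z^-}$ in $\{|x-a_1|<\ell r_0\}$.

The chambers are smooth except at these apexes. We arrange that the closures of the sets $\ell^jQ_i$, $j\ge0$, meet only at apexes and that the links do not wind around the origin. This is possible for large $|a_0|$ and small $r_0$. The Dirichlet bands continue on the upper sheets. They end within $Q_B$ and $Q_E$, and they run through $Q_Z$.

For small $\eps>0$, let $\Omega$ be the union of all $\ell^jQ_i$, with the part in $\{|x-a_j|<\ell^jr_0\}$ replaced by the corresponding part of $a_j+\eps\ell^jH$. At $a_0$, we close the cone $K_{Z^-}$ smoothly. The set $\Gamma_D$ is the closure of the union of the bands and the copies of $\Gamma$.

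The pair $(\Omega,\Gamma_D)$ is smooth away from the origin, and near the origin it is invariant under $x\mapsto\ell x$. Consider the quotient $S^2\times S^1$ of $\R^3\setminus\{0\}$ by this dilation. There $\Omega$ is a smooth pillow over an annulus that is isotopic to the quotient of a planar sector, and $\Gamma_D$ is a parallel annulus on its upper sheet. The pair is therefore ambient isotopic to the quotient of a half-space and half of its boundary. The resulting diffeomorphism lifts to one that commutes with the dilation and is therefore bi-Lipschitz. This is a Gr\"oger chart at the origin.

Let $\Omega_j$ be the part of $\Omega$ around $a_j$, bounded by fixed cross-sections in the middle of the adjacent links. For each chamber, let $\phi_i$ be a cutoff that equals one except near the apexes. Near an apex, in the units of its cell, $\phi_i$ is radial, vanishes at distances below $L_0\eps$, and equals one beyond $2L_0\eps$. In particular, $\na\phi_i\cdot\nu=0$.

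Up to scaling, $\Omega$ is covered by finitely many model pieces that do not depend on $\eps$: the core of the junction, the conical shells, and the bodies of the chambers. We fix $r\in(3,4)$ such that Lemma \ref{lem.reg} holds for all of them. Constants in the remainder of this section and in Section \ref{sec.red} are independent of $\eps$ and of the cell, unless stated otherwise.

\begin{lemma}[Elliptic estimate]\label{lem.ell}
Let $\eps$ be small. Let $W\in H^1_D(\Omega)\cap L^\infty(\Omega)$ solve $-\Delta W=f$, where $\int f\phi_i=0$ for all floating chambers. With each norm taken in the units of its cell,
\[
 \|W\|_{L^\infty(\Omega_k)}+\eps^{1-3/r}\|\na W\|_{L^r(\Omega_k)}\le C\eps^{-1/2}\sup_j\ell^{2|j-k|}\|f\|_{L^r(\Omega_j)}.
\]
Moreover, $(\Omega,\Gamma_D)$ satisfies (A1).
\end{lemma}

\begin{proof}
The Sobolev inequality on $H$ is scale invariant. By a partition of unity, $H^1(\Omega_j)\subset L^6(\Omega_j)$ holds uniformly in $\eps$. Let $W_j$ solve the equation in $\Omega_j$ with zero values on $\Gamma_D$ and on the two cross-sections. Let $c_i$ be its means over the floating chambers, truncated at distance $L_0\eps$ from the apex.

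We apply the Sobolev--Poincar\'e inequality on the truncated chambers and on the core $\eps(H\cap\{|y|<2L_0\})$. The core and the grounded chambers carry Dirichlet data, and the overlaps have volume of order $\eps^3$. This gives
\[
 \Big\|W_j-\sum c_i\phi_i\Big\|_6+\eps^{1/2}\sum|c_i|\le C\|\na W_j\|_2 .
\]
Since $\|\na W_j\|_2^2=\int f(W_j-\sum c_i\phi_i)$, we find that $\|W_j\|_6\le C\eps^{-1/2}\|f\|_r$. Lemma \ref{lem.sup} with $\beta=1$ gives the same bound for $\|W_j\|_\infty$.

On a link truncated near both apexes in the same way, the maximum principle and Lemma \ref{lem.sup} give $|W|\le C\|f\|_r+\chi\sup|W|$, where the supremum is taken over that link. Here $\chi$ is harmonic, equals one on the two small caps, vanishes on the band, and has zero normal derivative elsewhere. Its energy is $O(\eps)$, so $\chi\le\ell^3$ on the middle cross-section for small $\eps$. The maximum principle for $W-W_j$ shows that $e_j=\|W\|_{L^\infty(\Omega_j)}$ satisfies
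\[
 e_j\le\max_{|i-j|\le1}\big(C\eps^{-1/2}\|f\|_{L^r(\Omega_i)}+\ell^3e_i\big).
\]
Multiplying by $\ell^{2|j-k|}$ and taking the supremum gives the $L^\infty$ bound. The gradient bound follows from Lemma \ref{lem.reg} on the core, the dyadic shells, and the chamber bodies.

Now fix $\eps$, and let $-\Delta W=f+\diver\Psi$ with arbitrary $f,\Psi\in L^r(\Omega)$. Then $W$ is bounded by Lemma \ref{lem.sup}. The same recursion holds, with a constant $C(\eps)$ in front of the data. In the original units, it yields
\[
 \|\na W\|_{L^r(\Omega_k)}\le C(\eps)\sum_j\ell^{|j-k|}\|(f,\Psi)\|_{L^r(\Omega_j)}.
\]
Young's inequality for sequences proves (A1).
\end{proof}

\section{Reduction to the network}\label{sec.red}

For each chamber, in the units of its cell, define
\[
 D_i=\frac1{\eps w_i}\int D\phi_i\,dx .
\]
The network time is $\tau=\eps t$. The functions $D_i$ determine the stages and the weights $M_j$ of Section \ref{sec.net}, which we evaluate at $\tau$.

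We first specify $D^{(k_0)}$. Complete the starting state by letting $u_E=u_X$ and by letting $u_Z$ be the $k_{ij}$-weighted mean of its two neighbors. In every cell, let $\bV=\mathsf C^{-1}(w_iD_i)$ and $u_i=D_ie^{V_i}$ for these starting values. In the units of cell $j$, the function $D^{(k_0)}/\eps$ equals $(e^{-W_\bV}\varphi_{\bV,\bu})((x-a_j)/\eps)$ for $|x-a_j|<r_0/2$. A radial cutoff joins it to the constants $D_i$ for $|x-a_j|>r_0$. This function has the size and support stated in Theorem \ref{thm.bu}.

The data are subcritical. Hence, given $\eps$, we can choose $j_0$ so large that
\begin{equation}\label{6.data}
 c_*,\ R_*,\ \|A\|_\infty,\ \|D_I-D^{(k_0)}\|_\infty,\ \sup_t\|\na\bar V\|_r\le\eps^3\quad\mbox{in the units of cell }j_0.
\end{equation}
This choice depends on $K$ but not on $k_0$. In cell $j\ge j_0$, the densities in \eqref{6.data} are at most $\eps^3M_j$. Let $k_0>j_0+2$, and let $\hat n,\hat p$ be the upper bounds for $n,p$ from the proof of Lemma \ref{lem.loc}. We assume on $[0,T]$ that
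\begin{equation}\label{6.B}
 D\le\eps e^{5N}M_j,\quad\hat n,\hat p\le\eps\qquad\mbox{in }\Omega_j,\ j\ge j_0,
\end{equation}
in the units of cell $j$. In the cells $j<j_0$, we assume the bounds of cell $j_0$, in the units of cell $j_0$.

In each cell, define $\bV^*$ by $\eps(\mathsf C\bV^*)_i=\int(D+p-n-A)\phi_i$. Set $V_i^*=0$ at grounded nodes and $u_i^*=D_ie^{V_i^*}$. Below, $o(\cdot)$ refers to $\eps\to0$ and is uniform in the cell, in $t\le T$, in $k_0$, and in the data satisfying \eqref{6.data}.

\begin{proposition}[Network limit]\label{prop.red}
Assume \eqref{6.data} and \eqref{6.B}. In every cell $k\ge j_0$, the following statements hold.
\begin{itemize}
\item[(i)] $D/\eps\le\max_ie^{(-V_i^*)_+}\cdot\max_iu_i^*+o(M_k)$ in $\Omega_k$.
\item[(ii)] The junction contributes $-(\mathsf K(\bV^*)\bu^*)_i+o(M_k)$ to $w_i\,dD_i/d\tau$. A link receives such a contribution from each of its two junctions.
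\item[(iii)] $\hat n,\hat p=o(\eps)$ in $\Omega_k$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: The potential.} Let $W^*$ be obtained by joining $W_{\bV^*}((x-a_j)/\eps)$ to the constants $V_i^*$ in each cell, with the radial cutoff used above. Then $\int\na W^*\cdot\na\phi_i=\eps(\mathsf C\bV^*)_i$. By \eqref{5.decay}, $\|\Delta W^*\|_r\le C\eps|\bV^*|$ in each cell.

Thus Lemma \ref{lem.ell} applies to $V-\bar V-W^*$. Its right-hand side has norm $O(\eps)$ in the cells $j\ge j_0$ and $O(\eps\ell^{2(j-j_0)})$ in the other cells. In $\Omega_k$ and the two neighboring cells, we obtain
\begin{equation}\label{6.V}
 \|\na(V-W^*)\|_r\le C\eps^{3/r-1/2}=o(1),\qquad\|\na V\|_2=o(1).
\end{equation}
Away from the apexes, we also have $\|\na V\|_r=o(1)$.

For $U=D/\eps$, the weak formulation gives
\begin{equation}\label{6.flux}
 \frac{d}{dt}\int U\phi_i=\int U(\Delta\phi_i-\na V\cdot\na\phi_i).
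\end{equation}
Since $\|\na\phi_i\|_{r'}=O(\eps^{2-3/r})=o(\eps)$, the right-hand side is $O(\eps M_k)$. The corresponding identity for $p-n$ in a floating chamber does not contain $R$. Hence $d\bV^*/dt=O(\eps)$, and $\na W^*$ changes by $O(\eps^{3/r})$ in $L^r$ during one unit of time.

{\em Step 2: The chambers.} On the fixed domain $Q_i$, the function $\phi_iU$ solves the Neumann heat equation with source $f+\diver\Psi$, where
\[
 f=U(\Delta\phi_i-\na V\cdot\na\phi_i),\qquad\Psi=U(\phi_i\na V-2\na\phi_i).
\]
By \eqref{6.V}, $\|f\|_{6/5}+\|\Psi\|_2=o(M_k)$. The mean of $\phi_iU$ is $D_i$, and $M_k$ is nondecreasing in time. The energy estimate and the Poincar\'e--Wirtinger inequality therefore give
\begin{equation}\label{6.L2}
 \|\phi_iU-D_i\|_{L^2(Q_i)}=o(M_k),
\end{equation}
since this holds initially.

{\em Step 3: Uniform convergence.} Fix $t'$, and consider the interval $[(t'-1)_+,t']$. On $\Omega\cap\{|x-a_k|<r_0/2\}$, let $a=e^{-W^*(t')}$ and $\varphi=\varphi_{\bV^*(t'),\bu^*(t')}((x-a_k)/\eps)$. Then $w=U/a-\varphi$ solves
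\[
 a\pa_tw-\diver(a\na w)=\diver(Ub),\qquad b=\na(V-W^*(t')),\quad\|b\|_r=o(1).
\]
We have $|w|\le CM_k$. The core has vanishing volume, and $W_\bV$ and $\varphi_{\bV,\bu}$ tend to their limits in the cones. Thus \eqref{6.L2} gives $\|w\|_2=o(M_k)$, and hence $\|w\|_r=o(M_k)$.

We apply Lemma \ref{lem.sup} to $\pm\zeta w$, using \eqref{2.loc} with a cutoff $\zeta$ that is radial in space. If $t'\ge1$, we let $\zeta$ vanish at time $t'-1$. If $t'<1$, we use instead that $\|w(0)\|_\infty=o(M_k)$, by the choice of the initial datum. In both cases,
\begin{equation}\label{6.prof}
 U(t')=a\varphi+o(M_k)\quad\mbox{uniformly for }|x-a_k|\le r_0/4 .
\end{equation}
The same argument with $a=1$, $\varphi=D_i(t')$, and cutoffs vanishing near the apexes gives $U=D_i+o(M_k)$ on the remaining parts of the chambers. The maximum principle for $W_\bV$ and $\varphi_{\bV,\bu}$ proves (i).

Inserting \eqref{6.prof} and \eqref{6.V} into \eqref{6.flux}, we find that the contribution of the junction is
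\[
 \int\varphi\diver(a\na\phi_i)+o(\eps M_k)=-\int a\na\varphi\cdot\na\phi_i+o(\eps M_k)
 =-\eps(\mathsf K(\bV^*)\bu^*)_i+o(\eps M_k).
\]
This proves (ii).

{\em Step 4: Electrons and holes.} Let $U=(\hat p-c_*)/\eps$. It vanishes initially and on $\Gamma_D$. By \eqref{6.data}, it solves the same equation as before, up to sources that are $o(\eps)$ in the norms used above. We repeat Steps 2 and 3 with $1$ in place of $M_k$.

In the grounded chambers, the Poincar\'e inequality now gives $U=o(1)$. The profile $\varphi$ is the weighted minimizer that vanishes on $\Gamma$. Summing \eqref{6.flux} over the floating chambers, we find for the means $U_i\ge-o(1)$ that
\[
 \frac{d}{d\tau}\sum_iw_iU_i=-\sum_i\kappa_i(\bV^*)e^{V_i^*}U_i+o(1).
\]
Here $\kappa_i$ is the flux through the cone $K_i$ of the profile with limit one in all floating cones. This profile is less than one in $H$, so $\kappa_i>0$ by the strong maximum principle. Since $\kappa_i$ is continuous and $\bV^*$ is bounded, $\kappa_i\ge c>0$. Thus $U_i=o(1)$ for all times, and Step 3 gives $U=o(1)$. The proof for $\hat n$ is the same, with $V$ replaced by $-V$.
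\end{proof}

\section{Finite-time blow-up}\label{sec.bu}

We prove Theorem \ref{thm.bu}. The parameters are chosen in the following order: $\eta$, from Proposition \ref{prop.net}; small numbers $\delta$ and $w_E=w_Z$; the junction, from Lemma \ref{lem.hub}; the chambers; and $\eps$. The compact set in Lemma \ref{lem.hub} is a neighborhood of all potentials that \eqref{4.V} produces from densities $0\le D_i\le e^{5N}$. These choices fix $\Omega$, independently of the data. We then choose $j_0$ by \eqref{6.data}, and finally we take $k_0$ large.

Let $T_1=2\ell^{2k_0}/\eps$. Suppose that \eqref{6.B} holds on $[0,T]$, where $T<T^*$ and $T\le T_1$. We improve these bounds.

{\em Step 1: The outer cells.} In the cells $j\le j_0+1$, the densities and $\|\na V\|_r$ are bounded independently of $k_0$, by \eqref{6.B} and Lemma \ref{lem.ell}. We apply Lemma \ref{lem.sup} with a cutoff that equals one on the cells $j\le j_0$ and vanishes near $a_{j_0+1}$ and beyond. In the units of cell $j_0$, this gives
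\[
 D,\ \hat n,\ \hat p\le\eps^3+C(\eps,j_0)T_1^\theta\le2\eps^3\quad\mbox{in the cells }j\le j_0,
\]
if $k_0$ is large. In particular, the hypothesis of Proposition \ref{prop.net} on cell $j_0$ holds.

{\em Step 2: The network equations.} In this step, $C$ depends only on $\eta$, provided that $\eps$ is small. Let $\bV$ be defined from the $D_i$ by \eqref{4.V}. By Lemma \ref{lem.hub} and Proposition \ref{prop.red}(iii), $|\bV^*-\bV|\le C\delta$. By part (ii) of that proposition, the $D_i$ solve \eqref{4.D} up to errors $C\delta M_j$.

Let $\bar u$ be the weighted mean of $u_F$ and $u_{G^+}$ with weights $k_{FZ}$ and $k_{ZG^+}$. Then
\[
 w_Z\frac{du_Z}{d\tau}=(k_{FZ}+k_{ZG^+})(\bar u-u_Z)+O(\delta M_j),\qquad
 \Big|\frac{d\bar u}{d\tau}\Big|\le CM_j ,
\]
and $k_{FZ}\ge1/C$. Hence $|u_Z-\bar u|\le C(\delta+w_Z)M_j$, because this holds initially. Similarly, $|u_E-u_X|\le C(\delta+w_E)M_j$. For small $\delta$ and $w_E=w_Z$, the reduced equations therefore hold with errors at most $e^{-N}M_j$. The initial values differ from the starting state by $o(M_j)$. Thus Proposition \ref{prop.net} applies.

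{\em Step 3: End of the proof.} Proposition \ref{prop.net} yields $T<T_1$ and $u_i\le e^{3N}M_j$. By Step 2 and Proposition \ref{prop.red}(i) and (iii),
\[
 D\le\eps e^{4N}M_j,\quad\hat n,\hat p=o(\eps)\qquad\mbox{in }\Omega_j,\ j>j_0 .
\]
Together with Step 1, this improves \eqref{6.B} by a factor larger than the ratio of the bounds in adjacent cells. The same improved bounds hold at $t=0$.

The solution is bounded on compact subintervals of $[0,T^*)$, while the bounds in \eqref{6.B}, expressed in the original units, tend to infinity as $j\to\infty$. So only finitely many cells matter. By the localized form of Lemma \ref{lem.sup}, \eqref{6.B} persists beyond $T$. We conclude that $T^*\le T_1$ and that \eqref{6.B} holds on $[0,T^*)$. In the original units, this gives $n+p+D\le C|x|^{-2}$.

Suppose that only finitely many stages occur before $T^*$. Then \eqref{6.B} gives $D\le C2^j$ on $\Omega_j$ in the original units. Since $|\Omega_j|\le C\ell^{3j}$, the density $D$ is bounded in $L^2(\Omega)$. Theorem \ref{thm.bd}(i) then gives $T^*=\infty$, a contradiction.

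Hence all the times $s_k/\eps$ lie below $T^*$. After time $s_k/\eps$, we have $z_{X_k}\ge0.97$. The $L^{3/2}$ norm is scale invariant, so the chamber $X_k$ contributes at least a fixed positive amount to $\int D^{3/2}dx$. These chambers are disjoint, and therefore $\|D(t)\|_{3/2}\to\infty$ as $t\to T^*$. \qed

\begin{remark}[Smoother domains]\label{rem.open}\rm
Our domain is Lipschitz in the sense of bi-Lipschitz charts. We do not claim that its boundary is a Lipschitz graph at the origin. It has the $W^{1,r}$ regularity that \cite{JN26} takes from \cite{DKR15}, but it is not one of the piecewise smooth configurations of the latter paper. Whether large solutions remain bounded in a smooth or polyhedral domain is not decided here. By Theorem \ref{thm.bu}, a proof would have to use more about the geometry than (A1). We also do not address time-uniform lower bounds or decay rates for the solutions of Theorem \ref{thm.bd}.
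\end{remark}

\end{document}
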